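\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Cut}{Cut}
\newcommand{\hq}{\hat q}
\newcommand{\cS}{\mathscr S}
\newcommand{\bS}{\overline{\mathscr S}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}

\begin{document}

\title{A short proof of the quantum trace theorem for $SL_n$-skein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

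\begin{abstract}
L\^e and Yu constructed a homomorphism from the reduced stated $SL_n$-skein algebra of a triangulated surface to the Fock--Goncharov quantum torus. They showed that it has the expected classical limit, is natural under changes of triangulation, and is injective for $n\le 3$. We give a short proof of all these statements. On a triangle the map is given by sums over paths, and its relations are checked in one small triangle at a time. A highest weight argument reduces its injectivity to that of the cutting homomorphism, and naturality follows. The same argument proves injectivity for every $n$ when each component of the surface has boundary, as L\^e and Yu conjectured.
\end{abstract}

\maketitle

\section{Introduction}

We fix $n\ge2$, a commutative domain $R$, and a unit $\hq\in R$. Put $q=\hq^{2n^2}$ and $\bar i=n+1-i$. The symbol $\delta_P$ is $1$ if $P$ holds and $0$ otherwise.

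\subsection{The quantum trace}
Let $\Sigma$ be a punctured bordered surface with an ideal triangulation $\lambda$. Its boundary may be empty, and self-folded triangles are allowed. Two algebras are attached to it. One is the reduced stated skein algebra $\bS(\Sigma)$ \cite{LS,LY}, which is Sikora's skein algebra \cite{Sik} when there is no boundary. The other is the balanced Fock--Goncharov algebra $\cX(\Sigma,\lambda)$, a quantum torus, with division ring of fractions $\Fr\cX(\Sigma,\lambda)$. We reprove the main result of L\^e and Yu \cite[Theorems 1 and 2]{LY}.

\begin{thm}\label{thm.main}
There is an algebra homomorphism $\tr_\lambda:\bS(\Sigma)\to\cX(\Sigma,\lambda)$ with the following properties.
\begin{enumerate}
\item[(i)] For $R=\mathbb C$ and $\hq=1$, it sends every closed immersed curve to its Fock--Goncharov classical trace.
\item[(ii)] There are isomorphisms $\Psi_{\lambda'\lambda}:\Fr\cX(\Sigma,\lambda)\to\Fr\cX(\Sigma,\lambda')$ such that
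\[\Psi_{\lambda'\lambda}\tr_\lambda=\tr_{\lambda'},\qquad \Psi_{\lambda\lambda}=\id,\qquad \Psi_{\lambda''\lambda'}\Psi_{\lambda'\lambda}=\Psi_{\lambda''\lambda}.\]
\item[(iii)] It commutes with cutting along interior edges of $\lambda$.
\item[(iv)] It is injective if $n\le3$.
\end{enumerate}
\end{thm}

The case $n=2$ goes back to Bonahon and Wong \cite{BW}, with \cite{CL} for the reduced algebra. For $n=3$ see Douglas \cite{Do1} and Kim \cite{Kim1,Kim2}. Kim and Wang \cite{KW}, starting from the trace of \cite{LY}, expressed the maps in (ii) through quantum mutations. The extended trace and the $A$-versions, also constructed in \cite{LY}, are not treated here.

\subsection{Injectivity}
Call $\Sigma$ \emph{essentially bordered} if all its components have boundary. Our proof of (iv) does not depend on $n$, and it gives more.

\begin{thm}[Consequence of Theorem \ref{thm.inj}]\label{thm.bordered}
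If $\Sigma$ is essentially bordered, then $\tr_\lambda$ is injective for every $n$.
\end{thm}

This is \cite[Conjecture 1]{LY} for such surfaces. To our knowledge it was known for $n>3$ only for polygons; see \cite[\S1.2]{CHW}. For surfaces without boundary, Theorem \ref{thm.inj} reduces that conjecture to the injectivity of cutting, conjectured in \cite{LS}.

\subsection{The method and earlier work}
The proof in \cite{LY} first shows that the reduced algebra of a polygon is a domain of known Gelfand--Kirillov dimension. It then builds a quantum torus inside its division ring and passes to Fock--Goncharov coordinates through matrix identities. Part (iv) needs, in addition, tropical coordinates for $SL_3$-webs and Kim's leading term theorem. We use none of this. Our inputs are the general facts listed in Subsection \ref{ss.known}, and none of them concerns a quantum trace.

For existence we use the quantum path matrices of \cite{SS,CS,Do1}. Lemmas \ref{lem.qm} and \ref{lem.groupoid} are essentially due to Chekhov and Shapiro \cite[Theorems 2.5 and 2.6]{CS}. L\^e and Yu point out in \cite[\S10.3]{LY} that these identities yield the trace on a triangle, though not its injectivity. We prove the first by factoring into commuting elementary matrices, as Douglas does \cite{Do2}. We prove the second by reorienting the network, in the spirit of Postnikov \cite{Pos}. Lemma \ref{lem.hook} is a form of Casteels' path description of Cauchon's deleting derivations \cite{Cas}.

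The main new step is Section \ref{sec.inj}. For $n=2$, injectivity is proved by retaining the top states on every edge \cite{BW,Le}, which requires a basis of the skein algebra. We retain instead the component of top degree, which is automatically a highest weight vector. On highest weight vectors the trace of a triangle is injective by the density of the quantum big cell \cite{PW}. Highest weight vectors also underlie the quantum charts of \cite{JLSS}.

Three elementary lemmas, \ref{lem.bunch}, \ref{lem.corner} and \ref{lem.clear}, are variants of lemmas in \cite[\S\S4, 7, 15]{LY}, and we prove them in full. The reduction of naturality to polygons follows \cite[\S14]{LY}.

\subsection{Organization of the paper}
Section \ref{sec.skein} sets up the skein theory. Sections \ref{sec.tri} and \ref{sec.surf} construct the trace and prove (i) and (iii). Section \ref{sec.inj} proves (iv) and Theorem \ref{thm.bordered}, and Section \ref{sec.nat} proves (ii).

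\section{Stated skein algebras}\label{sec.skein}

In this section we fix conventions, which agree with \cite{LS,LY}, list the results we quote, and prove three local lemmas.

\subsection{Boundary relations}
A \emph{punctured bordered surface} is a compact oriented surface with finitely many points removed, including one or more from each boundary circle. The components of its boundary are its \emph{edges}, and the removed boundary points are its \emph{vertices}. The disk with $k$ vertices is the polygon $\PP_k$.

A \emph{web} is a framed oriented graph in $\Sigma\times(-1,1)$, possibly with closed loops. Its interior vertices, which we call \emph{nodes}, are $n$-valent sinks or sources. Its endpoints lie over the edges, at distinct heights over each edge, and carry \emph{states} in $\{1,\dots,n\}$. The algebra $\cS(\Sigma)$ is spanned by webs modulo Sikora's interior relations and the four boundary relations below. In a product the first factor is on top.

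Draw an edge $e$ on the east side of the page, so that the boundary orientation points north. Endpoints on $e$ are in \emph{standard order} if their heights are consecutive and increase southward. Put $c_i=q^{(n-1)/2n}(-q)^{n-i}$.
\begin{enumerate}
\item[(B1)] A node next to $e$ may be erased and its legs ended on $e$ in standard order. One sums over all assignments of $n$ distinct states, with coefficients that are units.
\item[(B2)] A small arc returning to $e$ in standard order, with northern state $i$ and southern state $j$, equals $\delta_{i=\bar j}\,c_i$.
\item[(B3)] A U-turn next to $e$ may be broken into two ends on $e$ in standard order. One sums over the southern state $j$, with northern state $\bar j$ and coefficient $c_j^{-1}$.
\item[(B4)] Let $a$ and $b$ be equally oriented ends of consecutive heights, with $a$ north of $b$. Writing the higher end first and the states as subscripts,
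\[a_jb_l=q^{-1/n}\bigl(q^{\delta_{j=l}}\,b_la_j+\delta_{j<l}(q-q^{-1})\,b_ja_l\bigr).\]
\end{enumerate}
The two ends in (B4) need not be neighbors on $e$, since they can slide together within their own range of heights.

\subsection{Results used}\label{ss.known}
A rectangular matrix $(u_{ij})$ is \emph{quantum} if, for $i<k$ and $j<l$,
\begin{gather*}
u_{ij}u_{il}=qu_{il}u_{ij},\qquad u_{ij}u_{kj}=qu_{kj}u_{ij},\qquad u_{il}u_{kj}=u_{kj}u_{il},\\
u_{ij}u_{kl}-u_{kl}u_{ij}=(q-q^{-1})u_{il}u_{kj}.
\end{gather*}
A product of two quantum matrices is quantum if the entries of one commute with those of the other. Let $\cO=\cO_q(SL_n)$ be generated by an $n\times n$ quantum matrix $u$ of quantum determinant $1$. It is a Hopf algebra with $\Delta u_{ij}=\sum_ku_{ik}\ot u_{kj}$, counit $\epsilon$, and bijective antipode $S$. Any quantum matrix $F$ of quantum determinant $1$ defines a homomorphism on $\cO$, written $a\mapsto F(a)$. Let $K$ be the antidiagonal matrix with $K_{j\bar j}=c_j^{-1}$.

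\begin{enumerate}
\item[(F1)] Cutting along an interior ideal arc $c$ gives an algebra homomorphism $\Theta_c:\cS(\Sigma)\to\cS(\Cut_c\Sigma)$. It sums over all states at the points where a web meets $c$; the two copies of a point get the same state and height. Disjoint cuts commute. The map is injective if $\Sigma$ is essentially bordered \cite[Theorem 5.2, Proposition 7.11]{LS}. It is injective for every $\Sigma$ if $n=2$ \cite{Le} or $n=3$ \cite{Hig}.

\item[(F2)] We have $\cS(\PP_2)=\cO$. Here $u_{ij}$ is the arc from state $i$ on the left edge to state $j$ on the right edge, and $\Delta$ is cutting. Thus an oriented arc joining two different edges of a surface gives a quantum matrix $U$ of determinant $1$, with rows indexed by the initial state. If $U'$ is the matrix of the reversed arc, the antipode formula reads $UKU'=K$ \cite[\S6]{LS}.

\item[(F3)] Fix an edge $e$ of a polygon. The stated arcs running from the other edges to $e$ generate its skein algebra. For the triangle, let $U^{31}$ and $U^{21}$ be the northern and southern arcs into $e$. Then $b\ot a\mapsto U^{21}(b)U^{31}(a)$ is a linear isomorphism $\cO\ot\cO\to\cS(\PP_3)$ \cite[Theorem 7.13]{LS}.

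\item[(F4)] The ordered monomials $\prod u_{ij}^{m_{ij}}$ with $\min_im_{ii}=0$ form a basis of $\cO$ \cite[Theorem 2.1]{Gav}.

\item[(F5)] Any two ideal triangulations are connected by flips. All relations among flips follow from three kinds: undoing a flip, commuting flips in two quadrilaterals with disjoint interiors, and the five flips in a pentagon \cite[Chapter 5]{Pen}.
\end{enumerate}

\subsection{Weights}
Mark $n+1$ points on every edge, including its two ends. Given an endpoint with state $s$, number the marked points $r=0,\dots,n$ starting from the left of the oriented strand, and put
\[\omega_s(r)=r-n\,\delta_{r\ge s}.\]
The \emph{weight} $\wt_e$ of a web is the sum of these functions over its endpoints on $e$. Its \emph{degree} $\deg_e$ is the sum of the values of $\wt_e$. An endpoint contributes $n\bigl(s-\frac{n+1}2\bigr)$ to the degree.

Since $\sum_s\omega_s=0$ and $\omega_s(r)+\omega_{\bar s}(n-r)=0$, the relations are homogeneous, and $\cS(\Sigma)$ is graded by weights. The only linear relation among the $\omega_s$ is $\sum_s\omega_s=0$. Each term of $\Theta_c(\alpha)$ has the same weight on the two copies of $c$.

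\subsection{Height exchange}
A \emph{bunch} is a family of parallel legs running from one node to one edge and ending there in standard order.

\begin{lemma}\label{lem.bunch}
A web vanishes if one of its bunches has a repeated state. Suppose instead that a bunch on $e$ has distinct states forming a set $J$. Then its node and the bunch may be erased, and the other legs of the node ended on $e$ in standard order. One sums, with unit coefficients, over all ways of giving these legs the states outside $\bar J=\{\bar j:j\in J\}$, each used once.
\end{lemma}

\begin{proof}
Drag the node to $e$, just south of the bunch, and apply (B1). The legs of the bunch become nested returning arcs. By (B2), their new ends must carry the conjugates of their old states. The $n$ new states are distinct, which gives both claims.
\end{proof}

\begin{lemma}\label{lem.height}
In the situation of \textup{(B4)}, but with arbitrary orientations,
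\[a_jb_l\in\hq^{\,m}\,b_la_j+(q-q^{-1})\sum_{j'>j,\ l'<l}R\,b_{l'}a_{j'}\]
for some $m\in\ZZ$. The inverse exchange has the same triangular form.
\end{lemma}

\begin{proof}
For equal orientations this is (B4). Otherwise use Lemma \ref{lem.bunch} to replace $b_l$ by a bunch of $n-1$ legs carrying all states but $\bar l$. These legs are oriented like $a$, so (B4) applies $n-1$ times. Each correction raises the state of $a$ and lowers a state of the bunch. After corrections the bunch either vanishes or misses a state $\bar{l'}>\bar l$. Now convert it back to a single end.
\end{proof}

\subsection{The reduced skein algebra}
Let $w$ be a vertex, $e'$ the edge ending at $w$, and $e$ the edge starting there; possibly $e=e'$. A \emph{corner arc} is a small stated arc, of either orientation, cutting off $w$. It is \emph{bad} if its state on the $e'$ side exceeds its state on the $e$ side. It is \emph{diagonal} if the two states agree. For triangulable $\Sigma$, the algebra $\bS(\Sigma)$ is the quotient of $\cS(\Sigma)$ by the ideal generated by the bad arcs. Write $x\doteq y$ if $x$ and $y$ agree in $\bS(\Sigma)$ up to a unit of $R$.

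\begin{lemma}\label{lem.corner}
Let a diagram $\alpha$ consist of a diagram $\beta$ and a corner arc $\gamma$ separating $w$ from $\beta$, with any order of heights. If $\gamma$ is bad, then $\alpha=0$ in $\bS(\Sigma)$. If $\gamma$ is diagonal, then $\alpha\doteq\gamma\beta$.
\end{lemma}

\begin{proof}
Raise the ends of $\gamma$ to the top by Lemma \ref{lem.height}. Its end on the $e'$ side is northernmost, and its other end is southernmost. So each correction raises the first state or lowers the second, and leaves $\gamma$ bad. Both claims follow by induction on the number of exchanges.
\end{proof}

In particular, diagonal corner arcs commute in $\bS(\Sigma)$ up to units. Also, \emph{cutting along an edge of a triangulation descends to the reduced algebras}. Indeed, a bad arc is cut into a chain of corner arcs at distinct vertices. In every term of the state sum one of them is bad, and Lemma \ref{lem.corner} applies.

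\section{The quantum trace of the triangle}\label{sec.tri}

We define the trace on all six corner matrices at once. Two computations in a small triangle then show that the definition is consistent.

\subsection{The Fock--Goncharov algebra}
Draw $\PP_3$ with vertices $v_1$ at the top, $v_2$ at the bottom right and $v_3$ at the bottom left. Let $e_m=v_mv_{m+1}$, with indices mod $3$. Let $k_1,k_2,k_3$ be the barycentric coordinates, normalized by $k_m(v_m)=n$.

The integer points subdivide $\PP_3$ into $n^2$ \emph{small triangles}, pointing up or down. In each, side $m$ is the one parallel to $e_m$, and corner $m$ lies between sides $m-1$ and $m$. Draw arrows between the corners:
\[1\to3\to2\to1\ \text{ in upward triangles},\qquad 1\to2\to3\to1\ \text{ in downward triangles}.\]
For $\ZZ$-valued functions $f,g$ on the integer points, and a small triangle $t$, put
\[Q_t(f,g)=\sum_{v\to v'\text{ in }t}\bigl(f(v)g(v')-f(v')g(v)\bigr),\qquad Q=\sum_tQ_t.\]
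Call $f$ \emph{balanced} if it vanishes at $v_1,v_2,v_3$ and is congruent mod $n$ to an integer combination of the $k_m$. The algebra $\cX(\PP_3)$ has basis $x^f$, for $f$ balanced, and product $x^fx^g=\hq^{Q(f,g)}x^{f+g}$.

\subsection{Main result of the section}
A \emph{path to $e_b$} passes from small triangle to small triangle. It leaves upward triangles only through side $b$, and enters downward triangles only through side $b$. Consider such a path $p$ from $e_a$ to $e_b$. Number the small sides of both edges $1,\dots,n$ starting from the left of $p$. Let $L(p)$ be the set of integer points to the left of $p$, and put
\[f_p=n\one_{L(p)}-\sum_{v_m\in L(p)}k_m,\qquad M^{ab}_{ij}=\sum_{p\text{ from side }i\text{ of }e_a\text{ to side }j\text{ of }e_b}x^{f_p}.\]
The function $f_p$ is balanced. It restricts to $\omega_i$ on $e_a$, to $\omega_j$ on $e_b$, and to $0$ on the third edge. The matrix $M^{ab}$ is lower triangular for a left turn ($b=a+1$) and upper triangular for a right turn. Its diagonal entries are monomials, so it is invertible.

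Let $U^{ab}$ be the matrix of stated arcs from $e_a$ to $e_b$. The bad arcs are exactly the entries at which $M^{ab}$ vanishes by triangularity.

\begin{theorem}\label{thm.tri}
There is a unique algebra homomorphism $\tr:\bS(\PP_3)\to\cX(\PP_3)$ with $\tr(U^{ab})=M^{ab}$ for all $a\ne b$. It sends a web to a combination of monomials $x^f$ with $f|_e=\wt_e$ on each edge $e$.
\end{theorem}

By \cite[Theorem 10.5]{LY} this is the map of L\^e and Yu; our proofs do not use that fact.

\subsection{Local weights}
The form $Q_t$ depends only on $f|_t$ and $g|_t$ modulo constants, so it defines a quantum torus of rank two. Let $\cY$ be the tensor product of these tori over all $t$. Every function $f$ gives an element $x^f=\bigotimes_tx^{f|_t}\in\cY$, and this embeds $\cX(\PP_3)$ in $\cY$.

In a given small triangle let $y_m$ be the monomial of $n\one_{\{\text{corner }m\}}$. For an arrow $a\to b$, with $c$ the remaining corner,
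\begin{equation}\label{eq.y}
y_ay_b=q^{1/2}y_c^{-1},\qquad y_by_a=q^{-1/2}y_c^{-1}.
\end{equation}
The monomial $x^{n\one_{L(p)}}$ is a product of commuting \emph{local weights}, one for each small triangle on $p$. The weight is $y_m$ for a step from side $m-1$ to side $m$, and $y_m^{-1}$ for the opposite step. Let $T^{ab}$ be defined like $M^{ab}$, with $x^{n\one_{L(p)}}$ in place of $x^{f_p}$.

Let $\partial_t f$ be the value of $f$ at the left end of the horizontal side of $t$ minus its value at the right end. Then $Q_t(k_1,f)$ equals $\partial_tf$ if $t$ points up, and $-\partial_tf$ if $t$ points down. Interior sides cancel, so $Q(k_1,f)=f(v_3)-f(v_2)$. The same holds after rotation. Hence the elements $z_m=x^{k_m}$ commute with $\cX(\PP_3)$, and
\begin{gather}
z_1z_2=q^{-1/2n}z_3^{-1}=q^{-1/n}z_2z_1,\label{eq.z}\\
T^{31}=M^{31}z_1,\quad T^{13}=M^{13}z_1^{-1},\quad T^{21}=M^{21}z_2^{-1},\quad T^{23}=M^{23}z_3.\label{eq.TM}
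\end{gather}

\subsection{Two identities}

\begin{lemma}\label{lem.qm}
The matrices $A=M^{31}$ and $B=M^{21}$ are quantum, of quantum determinant $1$, and
\begin{equation}\label{eq.cross}
A_{ij}B_{kl}=q^{-1/n}\bigl(q^{\delta_{j=l}}B_{kl}A_{ij}+\delta_{j<l}(q-q^{-1})B_{kj}A_{il}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be the $2n\times n$ matrix with $T^{31}$ above $T^{21}$. Sweep the broken line $v_1v_3v_2$ onto $e_1$, one small triangle at a time. Proceed through the strips parallel to $e_1$, and in each strip cross the downward triangles first.

Crossing an upward triangle merges two consecutive small sides into one. Crossing a downward triangle splits one into two. Thus $T$ is a product of block diagonal matrices $\operatorname{diag}(I,F,I)$, one for each small triangle, where
\[F=\begin{pmatrix}y_1\\ y_2^{-1}\end{pmatrix}\ \text{(upward)},\qquad F=\begin{pmatrix}y_2& y_1^{-1}\end{pmatrix}\ \text{(downward)}.\]
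By \eqref{eq.y} each factor is quantum. Entries of different factors commute, so $T$ is quantum.

By \eqref{eq.TM}, $A$ and $B$ are quantum. The relations between a row of $T^{31}$ and a row of $T^{21}$ are \eqref{eq.cross} without the factor $q^{-1/n}$, and \eqref{eq.z} supplies that factor. Finally, the diagonal paths of $A$ are disjoint, and their functions $\one_{L(p)}$ add up to $k_1$. So $T^{31}_{11}\cdots T^{31}_{nn}=z_1^n$, and $\det_qA=1$. The same argument applies to $B$.
\end{proof}

\begin{lemma}\label{lem.groupoid}
We have $M^{31}KM^{13}=K$ and $M^{21}KM^{13}=M^{23}$.
\end{lemma}

\begin{proof}
For a small side $\sigma$, define a row vector $\eta(\sigma)\in\cY^n$. Its $j$-th entry is the sum, over the paths to $e_3$ from $\sigma$ to side $j$, of the products of local weights. In a small triangle write $\eta_m$ for the value on side $m$. Splitting off the first step gives
\[\eta_1=y_1^{-1}\eta_3,\quad \eta_2=y_3\eta_3\quad\text{(upward)},\qquad \eta_3=y_1\eta_1+y_3^{-1}\eta_2\quad\text{(downward)}.\]
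Number the horizontal strips $1,\dots,n$ from the top. Put $\xi=q^{-1/2}(-q)^{s-n}\eta$ on the slanted sides in strip $s$. Put $\xi=(-q)^{s-n}\eta$ on the horizontal sides at the bottom of strip $s$. The equations become
\[\xi_3=y_1\xi_1,\quad\xi_2=q^{1/2}y_3\xi_3\quad\text{(upward)},\qquad \xi_3=y_1\xi_1-q^{1/2}y_3^{-1}\xi_2\quad\text{(downward)}.\]
By \eqref{eq.y} they are equivalent to
\[\xi_3=y_1\xi_1,\quad \xi_2=y_2^{-1}\xi_1\quad\text{(upward)},\qquad \xi_1=y_2\xi_2+y_1^{-1}\xi_3\quad\text{(downward)}.\]
These are the recursions for paths to $e_1$. So the values of $\xi$ on $e_3$ and on $e_2$ are obtained from its values on $e_1$ by multiplying by $T^{31}$ and by $T^{21}$.

Changing the target edge from $e_3$ to $e_1$ reverses the numbering on both of them. Moreover $q^{-1/2}(-q)^{s-n}=q^{-1/2n}c_s^{-1}$. Hence the values of $\xi$ on $e_1$, $e_3$ and $e_2$ form the matrices $q^{-1/2n}KT^{13}$, $q^{-1/2n}K$ and $T^{23}$. Therefore
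\[K=T^{31}KT^{13},\qquad T^{23}=q^{-1/2n}\,T^{21}KT^{13}.\]
Now substitute \eqref{eq.TM} and use \eqref{eq.z}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.tri}}
By (B4), the matrices $U^{31}$ and $U^{21}$ satisfy \eqref{eq.cross}. This relation moves entries of $U^{21}$ to the left of entries of $U^{31}$. So by (F3), together with the relations of the two copies of $\cO$, it presents $\cS(\PP_3)$. Lemma \ref{lem.qm} therefore gives a homomorphism $\tr_1$ on $\cS(\PP_3)$ with $\tr_1(U^{a1})=M^{a1}$ for $a=2,3$. Rotating the triangle gives $\tr_2$ and $\tr_3$.

By (F2) and (B3),
\[U^{31}KU^{13}=K,\qquad U^{21}KU^{13}=U^{23}.\]
Comparing with Lemma \ref{lem.groupoid}, and using that $M^{31}$ is invertible, we get $\tr_1(U^{13})=M^{13}$ and then $\tr_1(U^{23})=M^{23}$. Thus $\tr_1=\tr_3$, and by rotation all three maps agree. This common map kills the bad arcs. The claim about weights holds on generators, hence always. \qed

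\subsection{Leading terms}
Let $\Lambda_0$ be the group of balanced functions vanishing on $e_2$. Order the pairs $(i,j)$, $1\le j\le i\le n$, coordinatewise.

\begin{lemma}\label{lem.hook}
The group $\Lambda_0$ has generators $h_{ij}$, $j\le i$, subject only to $\sum_ih_{ii}=0$, with the following property. The entry $A_{ij}=M^{31}_{ij}$ is $x^{h_{ij}}$ plus other monomials $x^f$. Each such $f$ satisfies $f\le h_{ij}$ pointwise and lies in the span of the $h_{i'j'}$ with $(i',j')<(i,j)$.

Consequently, a division subring of $\Fr\cX(\PP_3)$ containing $R$ and all $A_{ij}$ contains $x^f$ for every $f\in\Lambda_0$.
\end{lemma}

\begin{proof}
Write $[s,r]$ for the integer point with $k_1=n-s$ and $k_2=r$. Order the points with $s<n$ coordinatewise. The lower sets $L_{ij}=\{[s,r]:s<i,\ r<j\}$ are those generated by single points, so their indicator functions are a basis of the functions $g$ vanishing on $e_2$.

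A balanced function vanishing on $e_2$ is congruent mod $n$ to a multiple of $k_1$. So $g\mapsto ng-g(v_1)k_1$ maps these functions onto $\Lambda_0$. Its kernel is generated by $k_1=\sum_i\one_{L_{ii}}$. Let $h_{ij}$ be the image of $\one_{L_{ij}}$.

For a path $p$ contributing to $A_{ij}$, the set $L(p)$ is a lower set avoiding $[i,0]$ and $[j,j]$. So $L(p)\subset L_{ij}$. Equality holds for exactly one path, the hook that stays in strip $i$ as long as possible. For every other path, $L(p)$ omits the top point of $L_{ij}$, so $\one_{L(p)}$ is a combination of earlier $\one_{L_{i'j'}}$. This proves the first claim. The second follows by induction on $(i,j)$.
\end{proof}

\section{The quantum trace of a surface}\label{sec.surf}

We glue the triangles and prove parts (i) and (iii) of Theorem \ref{thm.main}.

Let $\Theta_\lambda$ be the cut along all interior edges of $\lambda$, and let $\tau$ run over the resulting triangles. By definition, $\cX(\Sigma,\lambda)\subset\bigotimes_\tau\cX(\tau)$ is spanned by the monomials whose exponents agree at glued points. Put
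\[\tr_\lambda=\Bigl(\bigotimes_\tau\tr\Bigr)\circ\Theta_\lambda.\]
This is defined on $\bS(\Sigma)$ by the remark after Lemma \ref{lem.corner}. Cutting produces equal weights on the two copies of an edge, so by Theorem \ref{thm.tri} the image lies in $\cX(\Sigma,\lambda)$. Part (iii) holds because disjoint cuts commute.

For (i), recall the classical trace. Suppose that a closed curve crosses triangles $\tau_1,\dots,\tau_k$ in turn, entering $\tau_r$ through $e_{a_r}$ and leaving through a different edge $e_{b_r}$. In the coordinates $X_v=x_v^n$, Fock and Goncharov's transport matrices, normalized to determinant $1$, are the path matrices $M^{ab}$ at $\hq=1$; see \cite[\S9]{FG} and \cite[\S2]{CS}. The classical trace of the curve is
\begin{equation}\label{eq.classical}
\operatorname{Trace}\bigl(M^{a_1b_1}_{\tau_1}\cdots M^{a_kb_k}_{\tau_k}\bigr).
\end{equation}
It extends to all immersed curves by three rules. It is invariant under regular homotopy, a kink multiplies it by $(-1)^{n-1}$, and a trivial circle has value $(-1)^{n-1}n$.

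At $\hq=1$ the interior skein relations impose these same rules and make crossings irrelevant. Heights are irrelevant by Lemma \ref{lem.height}. So the state sum defining $\tr_\lambda$ is exactly \eqref{eq.classical}, which proves (i). When $\Sigma$ has no boundary, the sink--source relation shows that closed curves generate the algebra at $\hq=1$. In that case $\tr_\lambda$ is therefore the Fock--Goncharov homomorphism.

\section{Injectivity}\label{sec.inj}

\subsection{Main result of the section}

\begin{theorem}\label{thm.inj}
If $\Theta_\lambda:\cS(\Sigma)\to\bigotimes_\tau\cS(\tau)$ is injective, then $\tr_\lambda$ is injective on $\bS(\Sigma)$.
\end{theorem}

Together with (F1), this gives Theorem \ref{thm.main}(iv) and Theorem \ref{thm.bordered}.

For an edge $e$, let $\Delta_e:\cS(\Sigma)\to\cS(\Sigma)\ot\cS(\PP_2)$ be the cut along an arc parallel to $e$. An element $x$, homogeneous for $\deg_e$, is \emph{extremal at $e$} if $\Delta_e(x)$ has no component whose degree along the cut exceeds $\deg_ex$. This property passes to products and to weight components. Call $x$ \emph{extremal} if it is a weight vector that is extremal at every edge. Extremal elements play the role of highest weight vectors.

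\subsection{Reduction to extremal elements}

\begin{lemma}\label{lem.clear}
For each $x\in\bS(\Sigma)$ there is an invertible $m\in\bS(\Sigma)$ such that $mx$ is the image of a sum of extremal elements of $\cS(\Sigma)$.
\end{lemma}

\begin{proof}
Call a web \emph{good} if its endpoints are partitioned into bunches, and each bunch of $k$ legs carries the $k$ largest states. The map $\Delta_e$ replaces the states on $e$ by arbitrary ones. By Lemma \ref{lem.bunch}, only distinct states in each bunch survive, so the degree cannot increase. Hence good webs are extremal. Products of good webs are good.

Consider an endpoint of a web $\alpha$, with state $s$, on an edge $e$. Let $w$ be the southern vertex of $e$, and $e'$ the edge ending at $w$. Slide the endpoint, at its own height, until it is nearest to $w$. Replace it by a node with $n-1$ further legs:
\begin{itemize}
\item $s-1$ legs form a bunch on $e$, at the height of the old endpoint, with the $s-1$ largest states;
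\item $n-s$ legs go around $w$ and form a bunch on $e'$, above all other endpoints, with states $n,n-1,\dots,s+1$ counted from $w$.
\end{itemize}
Apply Lemma \ref{lem.bunch} to the first bunch. The old strand and the legs of the second bunch then end on $e$, with the states $s,\dots,n$ in all possible orders. Those legs have become nested corner arcs. Apply Lemma \ref{lem.corner} to them, starting with the innermost. The only surviving term has every corner arc diagonal, and so has state $s$ on the old strand. Thus the new web is $\doteq g_s\alpha$, where $g_s=\gamma_n\cdots\gamma_{s+1}$ and $\gamma_r$ is the suitably oriented diagonal arc at $w$ with state $r$.

Now omit the old strand and give the first bunch $s$ legs. The same computation shows that $g_s\doteq$ a good web, for $0\le s\le n$. For $s=0$ this web is a single bunch of $n$ legs, which is a unit of $R$ by Lemma \ref{lem.bunch}. The $\gamma_r$ commute up to units, so they are all invertible.

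Treat the endpoints of $\alpha$ one after another; earlier bunches are undisturbed. We obtain $m_\alpha\alpha\doteq$ a good web, where $m_\alpha$ is a product of elements $g_s$. If $x$ is a combination of webs $\alpha$, take $m=\prod_\alpha m_\alpha$.
\end{proof}

\subsection{Extremal elements of the triangle}
In this subsection $R$ is a field, and $A=M^{31}$, $B=M^{21}$. The next lemma is a version of the density of the big cell \cite{PW}. The transpose $A^t$ is an upper triangular quantum matrix of determinant $1$.

\begin{lemma}\label{lem.cell}
The homomorphism $\phi=(A^t\ot A)\circ\Delta:\cO\to\cX(\PP_3)\ot\cX(\PP_3)$ is injective.
\end{lemma}

\begin{proof}
We have $\phi(u_{ij})=\sum_{k\ge\max(i,j)}A_{ki}\ot A_{kj}$. Order pairs of exponents as follows: prefer the smaller sum of values of the first exponent on $e_3$, and break ties lexicographically. This total order is compatible with addition. By Lemma \ref{lem.hook}, the leading exponent of $\phi(u_{ij})$ is $\ell_{ij}=(h_{ki},h_{kj})$ with $k=\max(i,j)$.

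Suppose $\sum m_{ij}\ell_{ij}=0$. The second component gives $m_{ij}=0$ for $i>j$, and the first gives $m_{ij}=0$ for $i<j$. Then all $m_{ii}$ are equal. So the basis elements in (F4) have images with distinct leading exponents.
\end{proof}

\begin{proposition}\label{prop.ext}
If $x\in\cS(\PP_3)$ is extremal and $\tr(x)=0$, then $x=0$.
\end{proposition}

\begin{proof}
Let $F$ be a triangular quantum matrix of determinant $1$. Its diagonal entries commute and have product $1$. So the unit $F^\mu=\prod F_{ii}^{m_i}$ depends only on $\mu=\sum m_i\omega_i$.

Let $E_\mu\subset\cO$ consist of the elements that have weight $\mu$ on the left edge and are extremal there. For $b\in E_\mu$, the first tensor factors of $\Delta b$ are combinations of monomials $u_{i_1j_1}\cdots u_{i_kj_k}$ of left weight $\mu$ with $\sum j_r\le\sum i_r$. An upper triangular $F$ kills such a monomial unless all $i_r=j_r$. So $F$ agrees on it with $F^\mu\epsilon$, and
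\begin{equation}\label{eq.hw}
(F\ot\id)\Delta b=F^\mu\ot b\qquad(b\in E_\mu,\ F\text{ upper triangular}).
\end{equation}
Taking $F=B$ and applying $\id\ot\epsilon$ gives $B(b)=\epsilon(b)B^\mu$. Taking $F=A^t$ gives $\phi(b)=(A^t)^\mu\ot A(b)$. By Lemma \ref{lem.cell}, \emph{$A$ is injective on $E_\mu$}.

Let $x$ have weights $\nu,\mu,\mu'$ on $e_1,e_2,e_3$. Use (F3) to write $x=\sum b\ot a\in\cO\ot\cO$. The cuts along $e_2$ and $e_3$ are the coproducts of the two factors, so $x\in E_\mu\ot E_{\mu'}$. Hence
\[0=\tr(x)=\sum B(b)A(a)=B^\mu A\Bigl(\sum\epsilon(b)a\Bigr),\]
and therefore $\sum\epsilon(b)a=0$.

In Sweedler's notation, $\Delta_{e_1}x=\sum b_{(1)}\ot a_{(1)}\ot b_{(2)}a_{(2)}$. Since $x$ is extremal at $e_1$ and $A$ is lower triangular, the mirror image of the argument for \eqref{eq.hw} gives
\[\sum b_{(1)}\ot a_{(1)}\ot A(b_{(2)}a_{(2)})=\sum b\ot a\ot A^\nu.\]
Applying $\epsilon$ to the first factor yields $\sum a_{(1)}\ot A(b)A(a_{(2)})=0$. Now apply the map $a\ot z\mapsto\sum a_{(1)}\ot z\,A(S^{-1}a_{(2)})$ to get $\sum a\ot A(b)=0$. Since $A$ is injective on $E_\mu$, we conclude that $x=0$.
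\end{proof}

\subsection{Proof of Theorem \ref{thm.inj}}
Suppose $\tr_\lambda$ has a nonzero kernel. By Lemma \ref{lem.clear}, and because $\tr_\lambda$ respects boundary weights, there is a nonzero extremal $h\in\cS(\Sigma)$ with $\tr_\lambda(h)=0$. By hypothesis $\Theta_\lambda(h)\neq0$.

Write $\Theta_\lambda(h)=\sum_dy_d$, where $d=(d_c)$ lists the degrees on the interior edges $c$ of $\lambda$. Choose $d$ with $y_d\ne0$ and $\sum_cd_c$ maximal. We claim that $y_d$ is extremal at every edge of every triangle.

On the edges of $\Sigma$ this is inherited from $h$, since cuts commute. Let $c$ be an interior edge, with copies $c'$ and $c''$. Cut $h$ along $\lambda$ and along a second copy of $c$, so that a bigon appears between $c'$ and $c''$. The result is both $\Delta_{c'}\Theta_\lambda(h)$ and $\Delta_{c''}\Theta_\lambda(h)$.

Fix the degrees on the other interior edges to be those in $d$. Let $z_{s,t}$ be the component with degree $s$ on $c'$ and degree $t$ on $c''$. The first description gives $\Delta_{c'}y_d=\sum_sz_{s,d_c}$. By the second, $\sum_tz_{s,t}$ is obtained by cutting the component of $\Theta_\lambda(h)$ of degree $s$ on $c$. That component is zero for $s>d_c$. So $y_d$ is extremal at $c'$, and symmetrically at $c''$. This proves the claim.

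A nonzero weight component $y$ of $y_d$ is then extremal, and $(\bigotimes\tr)(y)=0$ because $\tr$ respects weights. By (F3) and (F4), $\bigotimes\cS(\tau)$ is a free $R$-module, so we may replace $R$ by its field of fractions. Over a field, the extremal elements of a given weight form the tensor product of the corresponding subspaces of the $\cS(\tau)$. Proposition \ref{prop.ext} gives $y=0$, a contradiction. \qed

\section{Naturality}\label{sec.nat}

We show that the trace of a polygon is birational, and deduce Theorem \ref{thm.main}(ii).

Every subalgebra of a quantum torus is an Ore domain. Otherwise it would contain a free algebra on two generators, whereas quantum tori have polynomial growth. So for a disjoint union of polygons, Theorem \ref{thm.bordered} gives an embedding $\Fr\bS(\Sigma)\to\Fr\cX(\Sigma,\lambda)$.

\subsection{Polygons}

\begin{proposition}\label{prop.bir}
For a disjoint union of triangulated polygons, this embedding is an isomorphism.
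\end{proposition}

\begin{proof}
It suffices to treat one polygon. Let $\cD$ be the image of the embedding. We use induction on the number of triangles.

For a triangle, the balanced functions are generated by the $k_m-n\one_{\{v_m\}}$ and by the $n\one_{\{v\}}$ with $v\ne v_1,v_2,v_3$. Each of these vanishes on some edge. So Lemma \ref{lem.hook} and its rotations prove the claim.

Otherwise write $\Sigma=\Sigma'\cup_c\tau$, where the triangle $\tau$ is attached along its edge $c=e_2$. Let $\lambda'$ be the induced triangulation of $\Sigma'$. The corner arcs at the tip $v_1$ of $\tau$ have traces $1\ot M^{31}_{ij}$. By Lemma \ref{lem.hook}, $\cD$ contains $1\ot x^f$ for all $f\in\Lambda_0$.

The restrictions of balanced functions to $c$ form the lattice spanned by the $\omega_s$. The monomials $M^{23}_{ss}$ commute and have product $1$. So there is an additive map $\rho$ on this lattice with $x^{\rho(\omega_s)}=M^{23}_{ss}$, and
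\[\iota(x^f)=x^f\ot x^{\rho(f|_c)}\]
defines an algebra embedding $\iota:\cX(\Sigma',\lambda')\to\cX(\Sigma,\lambda)$. Since $\rho(\mu)|_c=\mu$, its image and the elements $1\ot x^f$, $f\in\Lambda_0$, generate $\cX(\Sigma,\lambda)$.

Let $\gamma$ be the matrix of an arc in $\Sigma'$ running from another edge to $c$. Let $\tilde\gamma$ be its continuation through $\tau$ to $e_3$. Put $N_{kj}=(M^{23}_{kk})^{-1}M^{23}_{kj}$. Then
\[\tr_\lambda(\tilde\gamma_{ij})=\sum_k\tr_{\lambda'}(\gamma_{ik})\ot M^{23}_{kj}=\sum_k\iota\bigl(\tr_{\lambda'}\gamma_{ik}\bigr)\,(1\ot N_{kj}).\]
The matrix $N$ is unitriangular and its exponents lie in $\Lambda_0$, so it is invertible over $\cD$. Hence $\iota(\tr_{\lambda'}\gamma_{ik})\in\cD$. These arcs generate $\cS(\Sigma')$ by (F3). By induction, $\cD$ contains the image of $\iota$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}(ii)}
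Let $\pi$ be a set of interior edges of $\lambda$ that cuts $\Sigma$ into a union $\Sigma_\pi$ of polygons. Grade $\bS(\Sigma_\pi)$ by the \emph{mismatch} $(\wt_{c'}-\wt_{c''})_{c\in\pi}$. Let $\cK_\pi\subset\Fr\bS(\Sigma_\pi)$ be the division subring generated by the fractions $ba^{-1}$, where $a\neq0$ and $b$ are homogeneous of equal mismatch. It does not depend on $\lambda$.

We claim that the isomorphism of Proposition \ref{prop.bir} restricts to an isomorphism
\[\theta^\pi_\lambda:\cK_\pi\longrightarrow\Fr\cX(\Sigma,\lambda).\]
Identify $\bS(\Sigma_\pi)$ with its image in $\cX(\Sigma_\pi,\lambda)$. The latter is also graded by mismatch, and its part of mismatch zero is $\cX(\Sigma,\lambda)$. A generator $ba^{-1}$ equals $(bw)(aw)^{-1}$ for a monomial $w$ of the opposite mismatch, so it lies in $\Fr\cX(\Sigma,\lambda)$. Conversely, any $z\in\cX(\Sigma,\lambda)$ satisfies $za=b$ for some $a\ne0$ and $b$ in $\bS(\Sigma_\pi)$. Taking homogeneous components shows that $z\in\cK_\pi$. This proves the claim.

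For triangulations $\lambda,\lambda'$ containing $\pi$, put
\[\Psi^\pi_{\lambda'\lambda}=\theta^\pi_{\lambda'}\circ(\theta^\pi_\lambda)^{-1}.\]
For fixed $\pi$ these maps satisfy the identities in (ii), because $\tr_\lambda$ is the cut along $\pi$ followed by $\theta^\pi_\lambda$.

They are unchanged when $\pi$ is enlarged to a set $\pi'\subset\lambda\cap\lambda'$. Indeed, the further cut $\bS(\Sigma_\pi)\to\bS(\Sigma_{\pi'})$ is injective, since the trace factors through it, and it preserves mismatch. So it induces a map $j:\cK_\pi\to\cK_{\pi'}$ with $\theta^{\pi'}_\lambda j=\theta^\pi_\lambda$ and $\theta^{\pi'}_{\lambda'}j=\theta^\pi_{\lambda'}$.

For a flip, define $\Psi_{\lambda'\lambda}=\Psi^\pi_{\lambda'\lambda}$, where $\pi$ consists of all the unflipped interior edges. In general, compose these maps along a sequence of flips. In each relation of (F5), the edges that are never flipped form a set $\pi$ cutting $\Sigma$ into polygons. Every flip in the relation is then given by $\Psi^\pi$, so the composite around the relation is the identity. Thus $\Psi_{\lambda'\lambda}$ does not depend on the sequence of flips, and it satisfies (ii). This completes the proof of Theorem \ref{thm.main}. \qed

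\end{document}
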